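# Optimal stirring and harvesting for biomass productivity maximization in a photobioreactor using natural light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest long-term productivity of a planar photobioreactor when both the dilution rate and the motion of the cells through the light gradient can be chosen. Photosynthesis follows the Han model. Without photoinhibition, we solve the stirring problem exactly at every speed. Among all incompressible flows, steady or not, with a given bound on the root-mean-square vertical velocity at each depth, the best one carries every cell from the surface to the bottom and back at constant speed. With photoinhibition, we solve the problem for unrestricted stirring. The optimum is a rapidly stirred zone which, in strong light, lies below a motionless layer. The proof also shows that flashing light never beats the best constant light of no greater mean. For any periodic daylight, we then reduce the joint optimization of stirring and dilution to an explicit scalar periodic problem, in the limit where photosystems are fast compared with a day. Its growth function need not be concave. Without photoinhibition and under step light, a bang-singular-bang dilution nevertheless remains optimal.

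**Keywords:** optimal control, periodic control, photobioreactor, productivity, optimal stirring, flashing light.

## 1 Introduction

In a dense culture of microalgae, cells near the surface receive more light than they can use, while deeper cells receive almost none. The operator has two hydraulic means of action. Dilution sets the amount of biomass, and stirring sets the light history of each cell. The objective of this paper is to find the largest productivity that these two controls can obtain from sunlight, and the way to reach it.

Grognard, Akhmetzhanov and Bernard [1] optimized the dilution under a day/night cycle. They assumed that a cell responds instantly to the local light, so that stirring has no effect on growth. However, it has long been known that rapidly intermittent light is used more efficiently than such a response predicts [2, 3], and mixers have been built to exploit this [4].

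The mathematical results on this effect concern particular signals, particular devices or reduced models. Papáček et al. [5] showed that the growth under very fast light/dark cycles depends only on the mean irradiance. Čelikovský et al. [6] showed, for a singularly perturbed reduction of a three-state model, that the optimal irradiance approaches a constant on long horizons. Fierro, Lu and Bernard [7] analysed two-level flashes. The closest work is that of Bernard, Lu and Salomon [8], who optimize a permutation of finitely many layers, applied at each lap of a raceway, for a reduced Han model. Bottom topography is optimized in [9]. Massas and Margaliot [10] recently singled out the question of whether periodic light can raise average photosynthesis. To our knowledge, neither the optimal flow nor the optimal growth over all flows was known.

We make no assumption of periodicity or regular structure on the stirring, and we do not reduce the photosystem model. There are three main results.

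- **Theorem 1** gives the optimal stirring at every speed, and its growth rate in closed form, in the absence of photoinhibition. The growth law of [1] turns out to be that of the *worst* stirring.
- **Theorem 2** gives the exact optimum over all stirrings in the presence of photoinhibition. It can exceed the value for infinitely fast complete mixing.
- **Theorem 3** optimizes stirring and dilution together, over an infinite horizon and under any periodic daylight.

The paper is organized as follows. Section 2 builds the model. Section 3 treats constant light and Section 4 treats day/night cycles. Section 5 discusses consequences and limitations. The appendix proves the main inequality for photoinhibition.

## 2 A photobioreactor model with stirring

We keep the setting of [1]: a planar reactor of depth $L$, nutrients in excess, and a homogeneous biomass with surface density $x$. The respiration rate is $r>0$ and the dilution rate is $u(t)\in[0,\bar u]$. The relative depth is $z\in[0,1]$, and the light at that depth, in units of the half-saturation constant $K_I$, is

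$$i(t,z)=\frac{I_0(t)}{K_I}\,e^{-ax(t)z}. \tag{1}$$

The daylight $I_0\ge0$ is $T$-periodic and piecewise continuous. We let $i_{\max}$ be an upper bound for $I_0/K_I$.

### 2.1 Adding photosystem dynamics

In the Han model [11], a fraction $A$ of the photosystems of a cell is open, a fraction $B$ is processing a photon, and a fraction $C=1-A-B$ is damaged. Let $\tau$ be the processing time. A prime denotes the derivative in the fast time $s=t/\tau$. Under a light signal $i(s)$,

$$A'=-iA+B,\qquad B'=iA-B-k_d\,iB+\rho C,\qquad C'=k_d\,iB-\rho C. \tag{2}$$

Here $k_d\ge0$ is the damage constant and $\rho=k_r\tau>0$ is the scaled repair rate. The cell grows at the rate $\bar\mu B$. In constant light, $B$ tends to

$$\mu(i)=\frac{i}{Z(i)},\qquad Z(i)=1+i+\kappa i^2,\qquad \kappa=\frac{k_d}{\rho}.$$

For $k_d=0$ this is the Monod law used in [1].

### 2.2 Adding stirring

Cells are labelled by the points $\omega$ of a probability space.

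**Definition 1.** A *stirring* is a measurable function $z(s,\omega)\in[0,1]$ such that $z(s,\cdot)$ is uniformly distributed for every $s$. The class of all stirrings is $\mathcal S_\infty$. For $0\le v<\infty$, the class $\mathcal S_v$ consists of the stirrings with locally absolutely continuous paths and

$$\mathbb E\big[z'(s)^2\mid z(s)\big]\le v^2\quad\text{for almost every } s.$$

Uniformity expresses incompressibility. The trajectories of any incompressible flow in the tank, laminar or turbulent, form a stirring. It lies in $\mathcal S_v$ with $v=V\tau/L$ if the root-mean-square vertical velocity is at most $V$ at each depth. The class $\mathcal S_\infty$ also allows instantaneous exchanges of layers, as in [8].

The *conveyor* of speed $v$ is the stirring

$$z(s,\omega)=\operatorname{dist}(\omega+vs,\,2\mathbb Z),\qquad \omega \text{ uniform on }[0,2].$$

It idealizes a convection roll. Half of the cells descend, half rise, and they turn only at the surface and at the bottom.

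### 2.3 The complete model

Each cell follows (2) with the signal $i(t,z(t/\tau,\omega))$, and

$$\dot x=\big(\bar\mu\,\mathbb E B-r-u\big)\,x. \tag{3}$$

Solutions exist and are unique, by Picard iteration on $x$. We want to maximize $\limsup_{t\to\infty}t^{-1}\int_0^t ux$.

Below, $c$ and $K$ denote positive constants which may change from line to line.

**Lemma 1.** *For signals with values in $[0,i_{\max}]$, every solution $p=(A,B,C)$ of (2) satisfies $A(s)\ge c$ for $s\ge1$. Two solutions with signals $i$ and $\tilde i$ satisfy*

$$|p(s)-\tilde p(s)|\le Ke^{-cs}+K\int_0^s e^{-c(s-\sigma)}|i-\tilde i|\,d\sigma .$$

**Proof.** Let $\ell=\max(i_{\max},\,1+k_di_{\max},\,\rho)$. Then $A'\ge B-\ell A$, $B'\ge\rho C-\ell B$ and $C'\ge-\ell C$. Hence $A(s+1)\ge e^{-\ell}(A+B+\rho C/2)(s)\ge c$. The propagator over a unit time is therefore a stochastic matrix with one row bounded below by $c$. It contracts zero-sum vectors by the factor $1-c$ in the $\ell^1$ norm. Variation of constants gives the estimate. ∎

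## 3 Productivity optimization in constant light environment

At fixed biomass and constant daylight, the light is a fixed profile $i(z)$, and maximizing productivity means maximizing mean growth. We allow any $C^1$ profile with values in $[0,i_{\max}]$, and write $\bar\imath=\int_0^1 i\,dz$. Define

$$\gamma_v(i)=\lim_{\theta\to\infty}\ \sup\ \frac1\theta\int_0^\theta\mathbb EB\,ds ,$$

where the supremum is over $\mathcal S_v$ and over initial states. The limit exists by subadditivity.

By Lemma 1 and uniformity, two profiles used with the same stirring satisfy, even if they depend on time,

$$\int_0^\theta\mathbb E|B-\tilde B|\,ds\le K+K\int_0^\theta\|i-\tilde i\|_{L^1(0,1)}\,ds. \tag{4}$$

Thus initial states do not matter, and $\gamma_v$ is Lipschitz for the $L^1$ norm. Since $B\le A'+i$, we also have $\gamma_v(i)\le\bar\imath$.

### 3.1 Optimal stirring at a given speed

Let $k_d=0$. We may take $C\equiv0$, so that

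$$B=1-A,\qquad A'=1-\alpha(z)A,\qquad \alpha=1+i .$$

**Theorem 1.** *Let $k_d=0$ and $0<v<\infty$. The conveyor of speed $v$ maximizes mean growth in $\mathcal S_v$. With $\zeta(z)=v^{-1}\int_0^z\alpha$ and $\zeta_1=\zeta(1)$,*

$$\gamma_v(i)=1-\frac{2}{v\sinh\zeta_1}\iint_{0<z<\tilde z<1}\cosh\zeta(z)\,\cosh\big(\zeta_1-\zeta(\tilde z)\big)\,dz\,d\tilde z. \tag{5}$$

*If $i$ is strictly decreasing, then almost every path of a statistically stationary optimal stirring is a path of the conveyor.*

The upper bound uses a test function, as do the variational bounds on transport by incompressible flows [12, 13]. What is special here is that the bound is attained at every speed.

**Proof.** *Upper bound.* Let $\varphi\in C^1[0,1]$. Along a path we write $\varphi$ for $\varphi(z(s))$, so that $\varphi'=\varphi_zz'$. Expanding and using $A'=1-\alpha A$ verifies the identity

$$A=2\varphi-\alpha\varphi^2-\frac{\varphi'^2}{\alpha}+\alpha\Big(A-\varphi+\frac{\varphi'}{\alpha}\Big)^2+\Big(\frac{A^2}2-2\varphi A+\varphi^2\Big)'. \tag{6}$$

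Drop the square, take expectations and use Definition 1. For every stirring in $\mathcal S_v$ this gives

$$\int_0^\theta\mathbb EA\,ds\ge\theta J_v(\varphi)-K_\varphi,\qquad J_v(\varphi)=\int_0^1\Big(2\varphi-\alpha\varphi^2-\frac{v^2\varphi_z^2}{\alpha}\Big)dz. \tag{7}$$

From now on, let $\varphi$ solve

$$-v^2(\varphi_z/\alpha)_z+\alpha\varphi=1,\qquad\varphi_z(0)=\varphi_z(1)=0. \tag{8}$$

Multiplying (8) by $\varphi$ and integrating gives $J_v(\varphi)=\int\varphi$. Hence $\gamma_v\le1-\int\varphi$.

*Attainment.* On the leg of the conveyor where $z'=\pm v$, put $A=\varphi\mp v\varphi_z/\alpha$. By (8),

$$A'=\pm v\varphi_z+1-\alpha\varphi=1-\alpha A .$$

The two expressions agree at $z=0$ and $z=1$, so they form the periodic solution along the conveyor. Its mean is $\int\varphi$. Thus $\gamma_v=1-\int\varphi$.

In the variable $\zeta$, equation (8) reads $-\varphi_{\zeta\zeta}+\varphi=1/\alpha$. Its Neumann Green function is $\cosh\zeta\,\cosh(\zeta_1-\tilde\zeta)/\sinh\zeta_1$ for $\zeta<\tilde\zeta$. Since $d\zeta=\alpha\,dz/v$, formula (5) follows.

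*Uniqueness.* Let $i$ be strictly decreasing. The maximum principle, applied to $\varphi_\zeta$, shows that $q=v\varphi_z/\alpha$ is positive on $(0,1)$.

Take a stationary optimal stirring and the stationary solution $A$. The last term of (6) has mean zero, so the square vanishes almost everywhere and $\mathbb E[(v^2-z'^2)\varphi_z^2/\alpha]=0$. With $D=\varphi-A$, the first fact reads $\varphi'=\alpha D$, that is, $qz'=vD$. It follows that $D'=\alpha\varphi-1=vq_z$. Hence $D^2-q^2$ is constant along each path.

This constant cannot be positive, since the bounded function $\varphi(z(s))$ would then be monotone with a derivative bounded away from zero. So $|z'|\le v$, and the second fact forces $|z'|=v$ almost everywhere. Finally, $D=qz'/v$ is continuous, so $z'$ can change sign only where $q=0$, that is, at $z\in\{0,1\}$. ∎

The limiting cases are

$$\gamma_0=\int_0^1\frac{i}{1+i}\,dz,\qquad\gamma_\infty=\frac{\bar\imath}{1+\bar\imath}.$$

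The first is immediate. For the second, use (6) with the constant $\varphi=1/(1+\bar\imath)$, which requires no regularity of the paths, and let $v\to\infty$ in (5).

For the profile (1), we define the optimal growth function $f_v=\bar\mu\,x\,\gamma_v$. In particular,

$$f_0(x)=\frac{\bar\mu}{a}\ln\frac{I_0+K_I}{I_0e^{-ax}+K_I}$$

is the growth function of [1].

**Corollary 1.** *Let $k_d=0$. Every stirring gives a long-term mean growth of at least $\gamma_0$. For every incident light,*

$$0\le f_v(x)-f_0(x)\le\frac{\bar\mu}{a}\,\frac{(vax)^2}{12}. \tag{9}$$

**Proof.** The first claim follows from $0\le\alpha(A-1/\alpha)^2=1/\alpha-A-(A^2/2)'$. For the second, use the test function $1/\alpha$ in (7). Since $i_z=-axi$,

$$\gamma_v-\gamma_0\le v^2\int_0^1\frac{i_z^2}{(1+i)^5}\,dz\le v^2ax\int_0^\infty\frac{i\,di}{(1+i)^5}=\frac{v^2ax}{12}.\qquad∎$$

### 3.2 Optimal stirring with photoinhibition

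**Assumption 1.** $0<k_d<1/2$ and $0<\rho\le1$.

This is satisfied by a wide margin in practice: the values used in [14] are $k_d\approx3\cdot10^{-4}$ and $\rho=1.7\cdot10^{-3}$.

The response $\mu$ now has a maximum at $i_{\rm opt}=\kappa^{-1/2}$. Its second derivative is $2(\kappa^2y^3-3\kappa y-1)/Z(y)^3$. So $\mu$ is concave up to a point $i_c>i_{\rm opt}$, and convex and decreasing after it. The tangent $\ell_m$ to $\mu$ at $m$ satisfies

$$\ell_m(y)-\mu(y)=\frac{(y-m)^2\,\big[1+2\kappa m-\kappa(\kappa m^2-1)\,y\big]}{Z(m)^2\,Z(y)}. \tag{10}$$

For $m\le i_{\rm opt}$, the tangent is therefore nondecreasing and lies above $\mu$ on $[0,\infty)$.

The next inequality compares the dynamic response to an arbitrary signal with the static response. It is proved in the appendix.

**Proposition 1.** *Let Assumption 1 hold. Let $\Phi\ge\mu$ on $[0,\infty)$ be either*

*(a) affine and nondecreasing, or*

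*(b) convex, nonincreasing and Lipschitz.*

*Then, uniformly over initial states and measurable signals with values in $[0,i_{\max}]$,*

$$\frac1\theta\int_0^\theta B\,ds\le\frac1\theta\int_0^\theta\Phi(i)\,ds+o(1)\qquad(\theta\to\infty).$$

Taking for $\Phi$ the tangent at $\min(m,i_{\rm opt})$ settles the flashing-light question for this model.

**Corollary 2.** *Under Assumption 1, a bounded light signal whose long-term mean is at most $m$ gives a long-term mean growth of at most $\mu(\min(m,i_{\rm opt}))$. This bound is attained by constant light.*

For a nonincreasing profile, let $m(h)$ be the mean of $i$ over $[h,1]$, with $m(1)=i(1)$. The *two-zone stirring* leaves the layer $[0,h]$ at rest and runs a conveyor in $[h,1]$.

**Theorem 2.** *Let Assumption 1 hold and let $i$ be nonincreasing. Then*

$$\gamma_\infty(i)=\max_{0\le h\le1}G(h),\qquad G(h)=\int_0^h\mu(i(z))\,dz+(1-h)\,\mu(m(h)). \tag{11}$$

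*The maximum is attained at the smallest $h$ such that*

$$\kappa\big(\kappa m(h)^2-1\big)\,i(h)\le1+2\kappa m(h), \tag{12}$$

*or at $h=1$ if there is none. The corresponding two-zone stirring of speed $v$ achieves $\gamma_\infty-O(1/v)$.*

The choice of $\Phi$ below follows the duality used for pooling problems in economics [15].

**Proof.** *Lower bound.* A cell resting at depth $z$ has mean growth $\mu(i(z))$. Consider a cell in the conveyor, and put $m=m(h)$. Write (2) as $p'=M(i)p$ with $M(i)=M_0+iM_1$, and let $\pi$ be the equilibrium under the light $m$.

The function $U(s)=\int_0^s(i-m)$ is periodic and of size $O(1/v)$. The zero-sum vector $e=p-\pi-UM_1\pi$ satisfies

$$e'=M(i)\,e+U\,M(i)M_1\pi .$$

By the contraction in the proof of Lemma 1, $\limsup|e|=O(1/v)$. So the two-zone stirring has mean growth $G(h)+O(1/v)$, for every $h$.

*Upper bound.* Proposition 1 and uniformity give

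$$\gamma_\infty(i)\le\int_0^1\Phi(i(z))\,dz$$

for every $\Phi$ of type (a) or (b). It remains to find $\Phi$ for which this integral is $G(h)$, with $h$ as in the statement.

For $m>i_{\rm opt}$, set $\chi(m)=(1+2\kappa m)/(\kappa(\kappa m^2-1))$. This function is decreasing and $\chi(i_c)=i_c$. For $i_{\rm opt}<m\le i_c$, let $\Phi_m=\max(\ell_m,\mu)$. By (10), $\Phi_m$ equals $\ell_m$ on $[0,\chi(m)]$ and $\mu$ on $[\chi(m),\infty)$. Since $\chi(m)\ge i_c$, it is of type (b).

Suppose that (12) has a smallest solution $h$, and put $m=m(h)$.

- If $m\le i_{\rm opt}$, then (12) is strict, so $h=0$. We take $\Phi=\ell_m$.
- If $m>i_{\rm opt}$, then $m\le i(h)\le\chi(m)$, so $m\le i_c$. Moreover $i(h)=\chi(m)$ if $h>0$. We take $\Phi=\Phi_m$.

In both cases $\Phi(i(z))$ equals $\mu(i(z))$ for $z<h$ and $\ell_m(i(z))$ for $z>h$. Its integral is $G(h)$.

If (12) has no solution, its failure at $h=1$ gives $i(1)>i_c$. Then $\Phi_{i_c}=\mu$ on the range of $i$, and the integral is $G(1)$. ∎

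Since $G'(0)=\mu(i(0))-\ell_{\bar\imath}(i(0))$, formula (10) shows that complete mixing is strictly suboptimal whenever (12) fails at $h=0$. It then pays to sacrifice a top layer, which shades the rest of the culture.

## 4 Productivity optimization in day/night environment

In this section we are in one of the two cases solved above:

- $k_d=0$ and $0\le v\le\infty$;
- Assumption 1 holds and $v=\infty$.

Let $\xi=\ln x$, and let $\Gamma(t,\xi)$ be $\bar\mu\gamma_v$ evaluated at the profile (1). The reduced system is

$$\dot\xi=\Gamma(t,\xi)-r-u. \tag{13}$$

Let $\Pi$ be the maximum of $T^{-1}\int_0^Tux\,dt$ over its $T$-periodic solutions, including $x\equiv0$.

The profile (1) is a Lipschitz function of $(I_0,\xi)$ with values in $L^1$. So $\Gamma$ is Lipschitz in $\xi$, with some constant $\Lambda$. Also $x\Gamma\le\bar\mu i_{\max}/a$. Hence, for any respiration rate of at least $r/2$, every solution enters and then remains in $x\le x_{\max}=4\bar\mu i_{\max}/(ar)$. The maximum $\Pi$ is attained, by weak compactness of the controls and the Arzelà–Ascoli theorem.

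### 4.1 Dealing with the periodicity

Daily periodicity is imposed as a constraint in [1]. We show that it costs nothing, in a form that tolerates small errors. The proof uses the familiar reordering of one-dimensional trajectories.

**Proposition 2.** *There is $K$ such that, for $0\le\delta\le r/2$, every solution of (13) with respiration $r-\delta$ satisfies $\limsup t^{-1}\int_0^tux\le\Pi+K\delta$.*

**Proof.** *A comparison.* Let $\xi$ and $\tilde\xi$ start from the same value. Suppose that $\tilde\xi$ has a respiration larger by $\delta$, and the dilution $(1-\eta)u$ in place of $u$. Then $D=\tilde\xi-\xi$ solves $\dot D=\beta(t)D+\eta u-\delta$ with $|\beta|\le\Lambda$. With $K_1=e^{\Lambda T}$ and $\|u\|=\int_0^Tu$, we get

$$D\ge-K_1T\delta\ \text{ on }[0,T],\qquad D(T)\ge\frac{\eta\|u\|}{K_1}-K_1T\delta. \tag{14}$$

*One day.* Consider a solution on $[0,T]$ with respiration $r-\delta$, with $x\le x_{\max}$, and with $\xi(T)\ge\xi(0)-\Delta$ for some $\Delta\ge0$. We claim that

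$$\int_0^Tux\,dt\le T\Pi+K(\delta+\Delta). \tag{15}$$

If $\|u\|\le K_1(K_1T\delta+\Delta)$, this is clear. Otherwise choose $\eta\in[0,1)$ with $\eta\|u\|=K_1(K_1T\delta+\Delta)$. By (14), $\tilde\xi(T)\ge\tilde\xi(0)$.

Repeat the control $(1-\eta)u$ every day. The functions $\tilde x(\cdot+nT)$ are nondecreasing in $n$, and converge to a periodic solution of (13). Thus

$$T\Pi\ge(1-\eta)\,e^{-K_1T\delta}\int_0^Tux\,dt,$$

which gives (15).

*Many days.* We may assume $x\le x_{\max}$ throughout. Fix a large integer $N$. Let $n\le N$ be the last index with $x(nT)\ge1/N$, or $n=0$ if there is none. The harvest over $[nT,NT]$ is bounded independently of $N$.

Sort the $n$ functions $\xi(kT+\cdot)$, $0\le k<n$, pointwise on $[0,T]$. Lipschitz functions have equal derivatives almost everywhere on the set where they coincide. So the sorted functions are again admissible solutions, with the same total harvest.

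Their list of final values is obtained from their list of initial values by replacing $\xi(0)$ with $\xi(nT)$. Their increments therefore all have the same sign, and their deficits $\Delta$ sum to at most $\ln(Nx_{\max})$. Summing (15) gives

$$\int_0^{NT}ux\,dt\le NT\Pi+KN\delta+O(\ln N).\qquad∎$$

### 4.2 Joint optimization of stirring and dilution

Let $\Pi_\tau$ be the supremum of the long-term productivity of the complete model (1)–(3), over all initial conditions, dilutions and stirrings in $\mathcal S_v$. We let $\tau\to0$ with $K_I$, $k_d$, $\rho$ and $v$ fixed, which expresses that photosystems are fast compared with a day.

**Theorem 3.** *We have $\Pi_\tau\to\Pi$. Suppose that $\Pi>0$, and let $(x^*,u^*)$ be an optimal periodic solution of (13). For $0<\eta<1$ and $\tau$ small enough, a productivity of at least $(1-2\eta)\Pi$ is obtained with $x(0)=x^*(0)$, the dilution $(1-\eta)u^*$, and the following stirring:*

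- *if $k_d=0$, the conveyor (of speed $v$, or sufficiently fast when $v=\infty$);*
- *under Assumption 1, a sufficiently fast two-zone stirring, reset at short intervals according to the current light profile.*

**Proof.** *Averaging.* Fix $\delta>0$. We claim that, for small $\tau$, every solution of the complete model satisfies

$$\int_{t_1}^{t_2}\big(\bar\mu\,\mathbb EB-\Gamma(t,\xi)\big)\,dt\le\delta\,(t_2-t_1+1)\qquad\text{for all } t_1<t_2. \tag{16}$$

We also claim that, with the stirring of the statement, the integral is at least $-\delta(t_2-t_1+1)$.

The profiles (1) form a totally bounded subset of $L^1$. Choose a finite $\varepsilon$-net of them. By Section 3 and (4), there is $\theta\ge1/\varepsilon$ with the following two properties, for each profile of the net and any initial state. No stirring in $\mathcal S_v$ has mean growth above $\gamma_v+\varepsilon$ on $[0,\theta]$. The stirring of Theorem 1 or 2 has mean growth at least $\gamma_v-\varepsilon$ there.

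Cut time into windows of length $\tau\theta$. We have $|\dot\xi|\le\bar\mu+r+\bar u$. So for small $\tau$, on each window containing no jump of $I_0$, the actual profile stays within $2\varepsilon$ of a net profile chosen at the start of the window. By (4), both claims hold on such a window, with an error of at most $K\varepsilon$ times its length.

The windows containing a jump have total length $O(\tau\theta)$ per day. The two incomplete windows at the ends contribute $O(\tau\theta)$. Choosing $\varepsilon$ and then $\tau$ small proves the claims.

*Upper bound.* Put $\delta_1=(1+2\Lambda)\delta$. Let $\bar\xi$ solve (13) with respiration $r-\delta_1$, and with the same control and initial value as $\xi$. Suppose that $\xi-\bar\xi$ first reaches $2\delta$ at time $t_2$, and let $t_1$ be its last earlier zero. Then (16) gives

$$2\delta\le(2\Lambda\delta-\delta_1+\delta)(t_2-t_1)+\delta=\delta,$$

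which is impossible. Hence $x\le e^{2\delta}\bar x$ at all times. Proposition 2 yields $\Pi_\tau\le e^{2\delta}(\Pi+K\delta_1)$.

*Lower bound.* For the proposed strategy, the same argument gives $x\ge e^{-2\delta}\underline x$, where $\underline x$ solves (13) with respiration $r+\delta_1$ and control $(1-\eta)u^*$. For small $\delta$, (14) shows that $\underline x(T)\ge\underline x(0)$ and that $\underline x\ge e^{-K\delta_1}x^*$ on the first day. By monotonicity of the flow, the latter bound holds on every day. The productivity is thus at least $(1-\eta)e^{-2\delta-K\delta_1}\Pi$. Letting $\delta$ and then $\eta$ tend to zero completes the proof. ∎

### 4.3 Maximum principle

Consider the step light of [1], constant on $[0,\bar T)$ and zero on $[\bar T,T)$. The synthesis of [1] assumes a concave growth function, and Section 5.1 shows that $f_v$ need not be concave. With a strong enough pump, the shape of the solution survives.

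**Proposition 3.** *Let $k_d=0$, $\bar u>\bar\mu$ and $\Pi>0$. Under step light, (13) has an optimal periodic solution with times $0<t_1\le t_2<\bar T\le t_3\le T$ such that $u=0$ on $(0,t_1)$, $x$ is constant on $(t_1,t_2)$, $u=\bar u$ on $(t_2,t_3)$, and $u=0$ on $(t_3,T)$.*

**Proof.** Let $g(x)=f_v(x)-rx$ in daylight. This function is smooth for $x>0$. The ratio $g(x)/x$ is strictly decreasing, because a larger $x$ gives less light at every positive depth, and hence a larger $A$ along the conveyor.

Along a positive periodic solution we have $g>0$. Indeed, $x$ cannot enter the region $g\le0$ from below, and a solution that stays in this region decreases over a period. So during the day $u=0$ makes $x$ increase, $u=\bar u$ makes it decrease, and every level visited can be held.

Take an optimal solution, and let $x_0=x(0)<x_1=x(\bar T)$. Its harvest is

$$\int_0^{\bar T}g(x)\,dt-r\int_{\bar T}^Tx\,dt .$$

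Let $x_m$ maximize $g$ among the values visited during the day. Replace the daytime path by the one that goes from $x_0$ to $x_m$ as fast as possible, holds $x_m$, and then goes to $x_1$ as fast as possible. This only transfers time from other levels to $x_m$, so the new solution is also optimal.

Apply the maximum principle with a periodic costate $\lambda$ [16]. In the abnormal case $\lambda$ has a constant sign, so $u\equiv0$ or $u\equiv\bar u$. The first gives no harvest, and the second has no positive periodic solution. In the normal case, $u=0$ when $\lambda>1$ and $u=\bar u$ when $\lambda<1$. At night $\dot\lambda=r\lambda+u(\lambda-1)$, so $\lambda$ can cross $1$ only upwards. The night control is therefore $\bar u$ followed by $0$.

It remains to show that $x_m>x_1$, for which we use an argument from [1]. If $x_m\le x_1$, then $u<\bar u$ just before dusk, so $\lambda(\bar T)\ge1$. Then $u=0$ and $\lambda x$ is constant all night. This gives $\lambda(0)>1$ and $\lambda(0)x_0=\lambda(\bar T)x_1$. Constancy of the Hamiltonian during the day gives $\lambda(0)g(x_0)=\lambda(\bar T)g(x_1)$. Hence $g(x_0)/x_0=g(x_1)/x_1$, a contradiction. ∎

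### 4.4 Synthesis: the optimal operation

Without photoinhibition, the optimal stirring depends neither on the light nor on the biomass. It is the conveyor, run at the greatest available speed. Under the hypotheses of Proposition 3, the optimal day then has four phases, of which the second and the last may be empty:

1. Keep the reactor closed from dawn while the biomass grows.
2. Hold the biomass constant.
3. Harvest at the maximal rate, starting before dusk.
4. Close the reactor until dawn.

With photoinhibition and unrestricted stirring, the conveyor is confined below the depth given by (12). The dilution solves the scalar periodic problem whose growth function is given by (11).

## 5 Discussion

### 5.1 Loss of concavity and high-density operation

**Proposition 4.** *Let $k_d=0$ and fix a constant light $I_0>0$. For every sufficiently small $v>0$, the function $f_v$ is not concave, and there is $r>0$ for which $f_v(x)-rx$ has two distinct global maximizers.*

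**Proof.** Put $j=I_0/K_I$, $X=ax$ and $F(X)=X\gamma_v$. On the periodic conveyor solution we have $B'\le i-B$, so

$$B\le\frac{(2/v)\,\bar\imath}{1-e^{-2/v}}\le(1+2/v)\,\bar\imath .$$

The means of $B$ and $iA$ are equal, and $X\bar\imath=j(1-e^{-X})$. Hence

$$j(1-e^{-X})\Big(1-\frac{(1+2/v)\,j}{X}\Big)\le F(X)\le j(1-e^{-X}). \tag{17}$$

Let $F_0=\ln(1+j)$ and $\Delta=j-F_0>0$. By (17), there is $\Theta$ such that $F(\Theta/v)\ge F_0+\Delta/2$ for all small $v$. By (9), $F(v^{-1/2})\to F_0$ as $v\to0$.

Fix $0<\theta<\min(\Theta,6\Delta/\Theta)$. Concavity would give $F(\theta/v)\ge F_0+\theta\Delta/(2\Theta)-o(1)$. But (9) gives $F(\theta/v)\le F_0+\theta^2/12$. These are incompatible for small $v$.

By (17), the concave envelope of $F$ tends to $j$ without reaching it, so it is bounded and strictly increasing. It therefore contains a bounded segment of positive slope whose ends lie on the graph of $F$. This slope determines $r$. ∎

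The optimal steady density thus jumps as the respiration rate varies. This is reminiscent of the ultra-dense cultures studied in [17], and it cannot occur in the model of [1].

### 5.2 Orders of magnitude

Take the *Isochrysis galbana* parameters of [1]: $\bar\mu=1.7$ per day, $a=0.5$ m²/gC, $I_0/K_I=75$ and $r=0.07$ per day. In continuous light, the optimal productivity of the model is 13.5 gC/m² per day for $v=0$, and 162 for $v=\infty$. Stirring therefore has a far larger potential than the gains of 1% to 17% from scheduling the dilution that are reported in [1].

Inequality (9) shows how hard this potential is to reach. The relevant number is $vax$, the number of optical depths that a cell crosses in one processing time. Consider a raceway with $L=0.3$ m and $V=0.1$ m/s, at the density $ax\approx7.5$ that is optimal in [1]. Even with the long processing time $\tau=0.25$ s, no flow can raise the gross production by more than 0.8% in the absence of photoinhibition.

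For the Han parameters of [14] and an incident light of 2000 µmol/m²/s, we have $\kappa\approx0.176$ and $i(0)=23.5$. Condition (12) then calls for a motionless top layer whenever $ax$ is below about 8.

### 5.3 Limitations

We have not solved the problem with photoinhibition at a fixed finite speed. In that case (11) is an upper bound, sharp up to $O(1/v)$. Formula (5) is another upper bound: the inequality $A'\le1-\alpha A$ holds for every $k_d$, and the long-term means of $B$ and $iA$ coincide.

The constraint on the flow is kinematic. A bound on total stirring power would define a different problem. As in [1], the biomass is assumed homogeneous and photoacclimation is ignored.

## 6 Conclusions

We have determined the maximal productivity of a photobioreactor over both of its hydraulic controls. Without photoinhibition, a single ordered circulation is optimal at every speed, and formula (5) interpolates between the classical depth-averaged growth law and complete light integration. With photoinhibition, no light history improves on a two-zone arrangement. In both cases, when photosystems are fast compared with a day, the long-term optimum under natural light is approached by a daily periodic dilution computed from a scalar problem.

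## Appendix A. Proof of Proposition 1

We use a change of variables in the manner of Goh [18], which removes the light from one equation. The interval $0\le s\le1$ contributes $O(1/\theta)$, so we work on $s\ge1$, where $A\ge c$.

**Change of variables.** Put

$$b=1-k_d\in(\tfrac12,1),\qquad y=\frac BA,\qquad N(y)=1+by,\qquad w=A\,N(y)^{1/b}.$$

The pair $(y,w)$ stays in a compact subset of $[0,\infty)\times(0,\infty)$ that does not depend on the signal. From (2),

$$\frac{A'}A=y-i,\qquad y'=N(y)\,(i-y)+\rho\Big(\frac1A-Z(y)\Big).$$

It follows that

$$w'=\rho\big(P(y)-wQ(y)\big),\qquad B=wR(y),\qquad i-y=\frac{y'}{N}-\frac{w'}{w}, \tag{18}$$

where

$$P=N^{k_d/b},\qquad Q=\frac ZN,\qquad R=yN^{-1/b},\qquad\frac{RP}{Q}=\mu .$$

Assumption 1 gives $\kappa\ge k_d$ and $k_d<b$. We need three consequences.

**(P1)** *$P$ is increasing and concave, and $Q$ is convex.* The first holds because $0<k_d/b<1$. For the second, $Q$ is the sum of an affine function and $Z(-1/b)/N$, and $Z(-1/b)=(\kappa-k_db)/b^2\ge0$.

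**(P2)** *The function $w_*=P/Q=N^{1/b}/Z$ decreases strictly from $1$ to $0$.* Indeed $1/b<2$, and

$$\frac{d}{dy}\ln w_*=\frac{y\,\big[(k_d-2\kappa)+\kappa(1-2b)\,y\big]}{NZ}<0\qquad(y>0).$$

**(P3)** *The function $y\mapsto R(\min(y,1/k_d))$ is a concave majorant of $R$.* Indeed $dR/dy=(1-k_dy)N^{-1-1/b}$ is positive and decreasing on $[0,1/k_d)$, and negative after $1/k_d$.

**Case (b).** Let $\Phi_y$ be the right derivative of $\Phi$. By (18) and $\mu\le\Phi$,

$$B=\mu(y)\frac{wQ}{P}\le\Phi(y)\Big(1-\frac{w'}{\rho P}\Big).$$

By convexity,

$$\Phi(i)\ge\Phi(y)+\Phi_y(y)\Big(\frac{y'}N-\frac{w'}w\Big).$$

Subtracting,

$$B-\Phi(i)\le-w'\,W(y,w)-\frac{\Phi_y(y)}{N(y)}\,y',\qquad W(y,w)=\frac{\Phi(y)}{\rho P(y)}-\frac{\Phi_y(y)}{w}.$$

The function $W$ is nonincreasing in $y$, because $\Phi$ is nonnegative, nonincreasing and convex, and $P$ is increasing.

Let $y_*(w)$ be the inverse of $w_*$, extended by $0$ for $w\ge1$. By (P2), $w'>0$ when $y<y_*(w)$, and $w'<0$ when $y>y_*(w)$. In all cases, therefore, $w'W(y,w)\ge w'W(y_*(w),w)$. Hence

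$$B-\Phi(i)\le-W(y_*(w),w)\,w'-\frac{\Phi_y(y)}{N(y)}\,y'.$$

The right-hand side is the time derivative of a Lipschitz function of $w$ plus a Lipschitz function of $y$. Its integral is bounded uniformly in $\theta$ and in the signal. This proves case (b).

**Case (a).** The integral $\int_1^\theta(y-i)\,ds=\ln A(\theta)-\ln A(1)$ is uniformly bounded, and $\Phi$ is affine. So it suffices to show that the time average of $B-\Phi(y)$ is at most $o(1)$, uniformly.

Suppose not. Then, along some sequence of signals, initial states and horizons $\theta_n\to\infty$, the occupation measures of $(y,w)$ converge to a probability measure $\nu$ with

$$\int\big(wR(y)-\Phi(y)\big)\,d\nu>0. \tag{19}$$

For every continuous $\psi$, the integral $\int\psi(w)w'\,ds$ is uniformly bounded. Hence $\int\psi(w)(P-wQ)\,d\nu=0$. In other words, the conditional mean of $P(y)-wQ(y)$ given $w$ is zero.

Let $\bar y$ be the conditional mean of $y$ given $w$, and put $y_1=\min(\bar y,1/k_d)$. By (P1) and Jensen's inequality, $P(\bar y)-wQ(\bar y)\ge0$. By (P2), this gives $w\le w_*(\bar y)\le w_*(y_1)$. Using (P3) and Jensen's inequality again,

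$$\mathbb E_\nu\big[wR(y)\mid w\big]\le wR(y_1)\le w_*(y_1)R(y_1)=\mu(y_1)\le\Phi(y_1)\le\Phi(\bar y)=\mathbb E_\nu\big[\Phi(y)\mid w\big].$$

Integrating in $w$ contradicts (19). ∎
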